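\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\medskip\noindent{\bf (Step #1)}}
\allowdisplaybreaks

\title{Ergodicity of the stochastic quantization of the three-dimensional polymer measure, with a stretched exponential rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albeverio, Kusuoka, Liang and Nakashima constructed a diffusion which is symmetric with respect to the three-dimensional polymer measure $\nu_\lambda$, and left its irreducibility open. We prove that for every $\lambda>0$ this diffusion is irreducible and that, on bounded functions, it converges to equilibrium at a stretched exponential rate. Its Dirichlet form controls the $L^p$-distance to the constants for every $p<2$. We also determine all admissible shifts: a translate of $\nu_\lambda$ is equivalent to $\nu_\lambda$ if the shift lies in the Cameron--Martin space, and singular otherwise. The measure is ergodic under these shifts, and it has an integration by parts formula in no nonzero direction.
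\end{abstract}

\noindent{\bf Key words:} Three-dimensional polymer measure, Dirichlet forms, irreducibility, weak Poincar\'e inequality, quasi-invariance.

\section{Introduction}

\subsection{Polymer measure}

Edwards' model \cite{Edw65} describes a self-repelling chain by weighting Brownian motion with $\exp(-\lambda\iint_{s<t}\delta_0(\omega_t-\omega_s)\dd s\dd t)$. In two dimensions, Varadhan's renormalization turns this weight into a density. In three dimensions the measure was constructed by Westwater \cite{Wes80,Wes82}, and it is singular with respect to the Wiener measure. Bolthausen \cite{Bol93} found a shorter construction for small $\lambda$. Albeverio and Zhou \cite{AZ98} extended it to all $\lambda$ and identified the two measures. We recall what we use from this work.

Fix $\lambda>0$. Let $P$ be the Wiener measure on $X:=C_0([0,1],\R^3)$, let $E$ be its expectation, and let $p_a(x):=(2\pi a)^{-3/2}e^{-|x|^2/2a}$. We suppress the cutoff $\e\in(0,1)$ in most of the notation. For a finite union of rectangles $D\subset[0,1]^2$ put
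\[
J^a(D):=\iint_D1_{\{t-s\ge\e\}}\,p_a(\omega_t-\omega_s)\,\dd s\dd t,\qquad J(D)=J^0(D):=\lim_{a\searrow0}J^a(D).
\]
The limit exists almost surely and in every $L^q(P)$, $q<\infty$; see \cite[Proposition (2.1)]{Bol93} and \cite[Remark 1.2]{AKLN}. For a finite union of intervals $A\subset[0,1]$ define
\[
w_A:=\exp\big(-\lambda J(A\times A)+(\lambda\kappa_1(\e)-\lambda^2\kappa_2(\e))|A|\big),\qquad w:=w_{[0,1]}.
\]
Here $\kappa_1(\e)=\int_\e^1p_t(0)\dd t$ and $\kappa_2(\e)=(2\pi)^{-2}\log(1/\e)+O(1)$ are the renormalization constants of \cite{Bol93}; see also \cite[Section 1.1]{AKLN}. Set
\[
Z_t:=E[w_{[0,t]}],\qquad g_t(x):=p_t(x)E[w_{[0,t]}\mid\omega_t=x],\qquad \nu_{\e,\lambda}:=Z_1^{-1}wP .
\]

\begin{proposition}[\cite{Bol93,AZ98}; see {\cite[Section 3.1]{AKLN}}]\label{prop:known}
There is a constant $C$, depending only on $\lambda$, such that
\begin{equation}\label{eq:known}
|g_t(x)-p_t(x)|\le Ct^{1/2}p_{2t}(x),\qquad t\in(0,1],\ x\in\R^3,\ \e\in(0,1).
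\end{equation}
As $\e\searrow0$, $Z_1$ has a limit in $(0,\infty)$, and $\nu_{\e,\lambda}$ converges weakly on $X$ to a probability measure $\nu_\lambda$.
\end{proposition}

The limit $\nu=\nu_\lambda$ is the polymer measure.

\subsection{Stochastic quantization}

A stochastic quantization of $\nu$ is a Markov process on $X$ which leaves $\nu$ invariant. For the two-dimensional polymer measure such a process was constructed, and shown to be irreducible, in \cite{AHRZ99}. For fractional Brownian motion see \cite{BFS17}. The three-dimensional process is due to Albeverio, Kusuoka, Liang and Nakashima \cite{AKLN}, who completed unpublished work of Albeverio, R\"ockner and Zhou.

To describe their result, let $H\subset X$ be the Cameron--Martin space, with $|h|_H^2=\int_0^1|h'_t|^2\dd t$. Let $\mathcal FC_b^\infty$ be the space of functions $\phi(l_1,\dots,l_m)$ with $\phi\in C_b^\infty(\R^m)$ and $l_i\in X'$, and let $\nabla$ be the gradient in $H$. Write $\nu^h$ for the law of $\omega+h$ under $\nu$. It is proved in \cite{AKLN} that $\nu^h$ is equivalent to $\nu$ when $h$ has a bounded second derivative, with densities that are continuous along $\R h$. It is deduced that
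\[
\cE(f):=\int|\nabla f|_H^2\,\dd\nu,\qquad f\in\mathcal FC_b^\infty,
\]
is closable in $L^2(\nu)$, and that the closure $(\cE,D(\cE))$ is the Dirichlet form of a conservative diffusion $\mathbb M$. We denote its semigroup by $(T_t)_{t\ge0}$.

Two questions left open in \cite[Section 1.3]{AKLN} are whether $\cE$ is irreducible, and whether $\nu$ has the logarithmic derivatives which would be the drift in a stochastic differential equation for $\mathbb M$. We answer both.

The related $\phi^4_3$ measure satisfies a logarithmic Sobolev inequality in finite volume \cite{BD24}, by a proof that relies on correlation inequalities. Unlike $\nu$, it is not quasi-invariant under smooth shifts; see Hairer's contribution to \cite{FP26}.

\subsection{Main results}

Unless stated otherwise, $C$ and $c$ denote positive constants which depend only on $\lambda$ and may change from line to line.

\begin{theorem}\label{thm:1}
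For every $\lambda>0$ the following hold.
\begin{enumerate}
\item[(i)] The form $(\cE,D(\cE))$ is irreducible, that is, $\cE(f)=0$ only for constant $f$. Hence $\mathbb M$ is ergodic.
\item[(ii)] $\|T_tf-\nu(f)\|_{L^2(\nu)}\le C\exp(-t^{c})\|f\|_\infty$ for all $t\ge0$ and $f\in L^\infty(\nu)$.
\item[(iii)] For each $p\in[1,2)$ there is $C_p$ such that $\|f-\nu(f)\|_{L^p(\nu)}\le C_p\,\cE(f)^{1/2}$ for all $f\in D(\cE)$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:1} comes from a weak Poincar\'e inequality in the sense of R\"ockner and Wang \cite{RW01}.

\begin{theorem}\label{thm:2}
There are $C\ge1$ and $\theta>0$ such that, for all bounded $f\in D(\cE)$ and all $r>0$,
\begin{equation}\label{eq:WPI}
\Var_\nu(f)\le r\,\cE(f)+C\exp(-r^\theta)\|f\|_\infty^2 .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\|f\|_\infty\le1$ and $V(t):=\Var_\nu(T_tf)$. Then $V'=-2\cE(T_tf)\le-\frac2r(V-Ce^{-r^\theta})$, so $V(t)\le e^{-2t/r}+Ce^{-r^\theta}$. Taking $r=\sqrt t$ gives (ii).

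Let $f\in D(\cE)$ have median $m$, let $t>0$, and suppose that $q:=\nu(f-m\ge t)>0$. The function $(f-m)_+\wedge t$ has variance at least $t^2q/2$ and energy at most $\cE(f)$. Choosing $r$ with $Ce^{-r^\theta}=q/4$, we get
\[
t^2q\le4\big(\log(4C/q)\big)^{1/\theta}\cE(f).
\]
Hence $q\le C_{p'}(\cE(f)^{1/2}/t)^{p'}$ for every $p'\in[1,2)$. The same holds for $-f$. Integration in $t$ gives (iii), and (i) follows.
\end{proof}

Our last theorem describes the translates of $\nu$. We write $\Ent$ for the relative entropy and $\|\cdot\|_{TV}$ for the total variation norm.

\begin{theorem}\label{thm:3}
For every $\lambda>0$ the following hold.
\begin{enumerate}
\item[(i)] If $h\in H$, then $\nu^h$ is equivalent to $\nu$ and $\Ent(\nu^h\mid\nu)\le C(|h|_H+|h|_H^2)$. If $h\in X\setminus H$, then $\nu^h\perp\nu$.
\item[(ii)] If $A$ is a Borel set and $\nu(A\triangle(A-h))=0$ for all $h$ in a dense subset of $H$, then $\nu(A)\in\{0,1\}$.
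\item[(iii)] If $h\in X\setminus\{0\}$, then $|s|^{-1}\|\nu^{sh}-\nu\|_{TV}\to\infty$ as $s\to0$. Consequently, no finite signed measure $m$ satisfies $\int\partial_hf\,\dd\nu=-\int f\,\dd m$ for all $f\in\mathcal FC_b^\infty$. In particular, $\nu$ has no logarithmic derivative in $L^1(\nu)$ along $h$.
\end{enumerate}
\end{theorem}

For a two-dimensional result related to (iii), see \cite{AHZ97}.

\begin{rem}
We do not prove a spectral gap, which is the case $p=2$ of Theorem \ref{thm:1}(iii). We have not tried to optimize $\theta$.
\end{rem}

\subsection{Strategy of the proofs}

On a short time interval, the interaction between the two halves is small outside an event of very small probability. We use the dyadic decomposition of \cite{Wes80}, and alternate tensorization with the perturbation argument of Holley and Stroock \cite{HS87}. This shows that a function of small energy hardly depends on the increments in any one short interval.

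We then join two configurations by a sequence of changes on short intervals, as in the method of canonical paths \cite{JS89}. The difficulty is that the initial path may be tightly tangled, so that moving one part through another would cost too much energy. We avoid all such crossings. At an extreme point of the path we grow a loop into the empty half-space beyond it, while the ends of the old path retract along their own tracks. The loop consists of two arms, which are kept joined by a mountain climbing lemma \cite{Whi66}. The retraction imitates de Gennes' reptation \cite{dG71}. The use of an extreme point recalls the unfolding of self-avoiding walks by Hammersley and Welsh \cite{HW62}.

Parts (i) and (ii) of Theorem \ref{thm:3} rest on bounds for relative entropies, in the spirit of \cite{BLP79,FP81}. These entropies are first moments of differences of intersection local times, so that only finite-dimensional distributions have to be estimated.

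\subsection{Organization of the paper}

Section \ref{sec:2} contains the basic estimates, and Section \ref{sec:3} the inequalities on short intervals. Theorem \ref{thm:2} is proved in Section \ref{sec:4}. Theorem \ref{thm:3} is proved in Section \ref{sec:5}, which does not use Sections \ref{sec:3} and \ref{sec:4}. Some Gaussian integrals are estimated in the Appendix.

\section{Some estimates with respect to $\nu_{\e,\lambda}$}\label{sec:2}

No constant below depends on $\e$. We take $\e$ so small that $Z_1\ge c$. By \eqref{eq:known}, $|Z_t-1|\le C\sqrt t$. If $A$ and $A'$ have disjoint interiors, we put $J^a_{A,A'}:=J^a(A\times A')+J^a(A'\times A)$ and $J_{A,A'}:=J^0_{A,A'}$. Then
\begin{equation}\label{eq:split}
w_{A\cup A'}=w_Aw_{A'}e^{-\lambda J_{A,A'}}\le w_Aw_{A'} .
\end{equation}
For an interval $L$, the weight $w_L$ depends only on the increments on $L$. It is invariant under rotations and time reversal.

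The intervals of a partition are called \emph{cells}. The \emph{bridge} over a cell is the path on that cell minus its linear interpolation. Under $P$ the bridges are independent of each other and of the values at the partition points. When convenient we let the Brownian motion run up to time $2$. We write $P_*$ and $E_*$ for the law of $\sqrt2\,\omega$ and its expectation.

\subsection{Removal of short time intervals}

The next two lemmas systematize the way in which \eqref{eq:known} is used in \cite{Bol93,AZ98,AKLN}.

\begin{lemma}\label{lem:dom}
Consider a partition with $n$ cells and a function $F$ of the values at the partition points. For each cell $L$ choose $v_L\in\{1,w_L,w_L-1\}$, and let $\mathcal M$ be the set of cells with the last choice. Let $(L_i,L_i')$, $1\le i\le k$, be pairs of distinct cells in $[0,1]$ which are not in $\mathcal M$. Suppose that $\Theta$ does not depend on the bridges over the cells in $\mathcal M$, and that $|\Theta|\le\prod_{i=1}^kJ_{L_i,L_i'}$. Then
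\[
\Big|E\Big[\Theta F\prod_Lv_L\Big]\Big|\le C^{n+k}\prod_{L\in\mathcal M}|L|^{1/2}\prod_{i=1}^k\big(k^2|L_i|^{2/5}|L_i'|^{1/10}\big)\,E_*|F| .
\]
If $k=1$, the last product may be replaced by $|L_1|^{1/2}$. In particular (the case $k=0$), $E[w_A|F|]\le C^nE_*|F|$ for every union of cells $A\subset[0,1]$.
\end{lemma}

\begin{proof}
Integrate out the bridges over the cells $L\in\mathcal M$. This replaces $w_L-1$ by the function $(g_{|L|}-p_{|L|})/p_{|L|}$ of the increment over $L$. By \eqref{eq:known}, its modulus is at most $C|L|^{1/2}p_{2|L|}/p_{|L|}$.

Now take absolute values, and use Fatou's lemma to replace each $J_{L_i,L_i'}$ by $J^a_{L_i,L_i'}$. Fix the $2k$ time variables in these integrals, add them to the partition, and split the weights by \eqref{eq:split}. After integrating out all bridges, the increments are independent, and $p_t,g_t\le Cp_{2t}$. This gives the bound
\[
C^{n+2k}\prod_{L\in\mathcal M}|L|^{1/2}\ \sup_{a>0}E_*\Big[|F|\prod_iJ^a_{L_i,L_i'}\Big].
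\]
Condition on the values at the original partition points, and apply H\"older's inequality and \eqref{eq:A3}.
\end{proof}

\begin{lemma}\label{lem:remove}
In the same setting, let $A'\subset A\subset[0,1]$ be unions of cells. Then
\[
\big|E[(w_A-w_{A'})F]\big|\le C_n|A\setminus A'|^{1/2}E_*|F| .
\]
\end{lemma}

\begin{proof}
We may assume that $A\setminus A'$ is a single cell $L$. Then
\[
w_A-w_{A'}=w_{A'}(w_L-1)-w_{A'}w_L(1-e^{-\lambda J_{L,A'}}).
\]
Use $1-e^{-x}\le x$ and Lemma \ref{lem:dom} with $k=0$ and $k=1$.
\end{proof}

Lemma \ref{lem:dom} gives $E[w_L|\omega_t-\omega_s|^q]^{1/q}\le C\sqrt{q|t-s|}$ for $s,t\in L$ and $q\ge4$. By dyadic chaining, the oscillation $\osc_L\omega$ satisfies $E[w_L(\osc_L\omega)^q]^{1/q}\le C\sqrt{q|L|}$. Together with \eqref{eq:split}, this yields, for intervals $L\subset L'\subset[0,1]$,
\begin{equation}\label{eq:osc}
E\big[w_{L'};\ \osc_L\omega>r|L|^{1/2}\big]\le Ce^{-cr^2}.
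\end{equation}

\subsection{Mutual intersection local times}

\begin{proposition}\label{prop:reg}
Let $T,T'\le1$, and let $\xi,\eta$ be paths on $[0,T]$ and $[0,T']$ distributed according to the finite measure $Q:=w_{[0,T]}(\xi)w_{[0,T']}(\eta)\,P\otimes P$. For a Borel set $D\subset[0,T]\times[0,T']$ and a deterministic Borel function $z:D\to\R^3$, put
\[
I^a:=\iint_Dp_a(\xi_s-\eta_t+z(s,t))\,\dd s\dd t .
\]
Then, for $0<b<a\le1$ and every even integer $q\ge2$,
\[
\|I^a\|_{L^q(Q)}\le Cq^2(TT')^{1/10},\qquad \|I^a-I^b\|_{L^q(Q)}\le Cq^4a^{1/40}.
\]
\end{proposition}

\begin{proof}
For the first bound, expand the $q$-th power and apply Lemma \ref{lem:dom}, \eqref{eq:A1} and \eqref{eq:A2}.

For the second, put $\ell:=\sqrt a$ and $\delta:=C_0q^6\ell^{2/5}$, with $C_0$ large. It suffices to show that $\|I^a-I^b\|_{L^q(Q)}\le Cq^2(\ell^{1/20}+\delta^{1/4})$. By the first bound we may assume $\delta\le1/2$, so that $a\le\ell/2$. With $\psi:=p_a-p_b$ and $y_i:=\eta_{t_i}-z(s_i,t_i)$,
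\begin{equation}\label{eq:moment}
\int(I^a-I^b)^q\dd Q=\int_{D^q}\dd\mathbf s\,\dd\mathbf t\int\prod_{i=1}^q\psi(\xi_{s_i}-y_i)\,\dd Q .
\end{equation}
Call $i$ \emph{isolated} if $s_i$ is at distance more than $2\ell$ from $0$, from $T$ and from all other $s_j$. We use the function $\Lambda$ defined in the Appendix.

\step1 Suppose that fewer than $q/2$ indices are isolated. Then at least $q/4$ of the gaps determined by $\mathbf s$ have length at most $2\ell$, so $\Lambda_{[0,T]}(\mathbf s)\le(2\ell)^{q/4}$. By $|\psi|\le p_a+p_b$, Lemma \ref{lem:dom} and \eqref{eq:A1}, the inner integral in \eqref{eq:moment} has modulus at most
\[
C^q\ell^{q/20}\Lambda_{[0,T]}(\mathbf s)^{-4/5}\Lambda_{[0,T']}(\mathbf t)^{-9/10}.
\]
By \eqref{eq:A2}, these configurations contribute at most $(Cq^2\ell^{1/20})^q$.

\step2 Suppose that at least $q/2$ indices are isolated, and fix $\eta$. Partition $[0,T]$ at all the $s_i$, and also at $s_i\pm\ell$ for isolated $i$. For isolated $i$, call the cells $W_i^-:=[s_i-\ell,s_i]$ and $W_i^+:=[s_i,s_i+\ell]$ \emph{small}. Let $A$ be the union of the other cells. An \emph{edge} is a pair of distinct cells of which at least one is small. There are at most $Cq^2$ edges, and
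\[
w_{[0,T]}=w_A\prod_{L\text{ small}}w_L\ \sum_G\prod_{\{L,L'\}\in G}\big(e^{-\lambda J_{L,L'}}-1\big),
\]
where $G$ runs over all sets of edges.

Fix $G$ with $k$ edges. For at least $(q/2-2k)_+$ isolated indices $i$, neither of the cells $W_i^\pm$ belongs to an edge of $G$. For each such $i$ write
\[
w_{W_i^-}w_{W_i^+}=1+(w_{W_i^-}-1)+w_{W_i^-}(w_{W_i^+}-1).
\]
The last two terms gain a factor $\ell^{1/2}$ in Lemma \ref{lem:dom}. With the first term, only $\psi(\xi_{s_i}-y_i)$ depends on the path inside $W_i^-\cup W_i^+$. We may therefore replace it by its conditional expectation $(p_{\ell/2+a}-p_{\ell/2+b})(m_i-y_i)$, where $m_i:=(\xi_{s_i-\ell}+\xi_{s_i+\ell})/2$. Since $|\partial_tp_t|\le Ct^{-1}p_{2t}$ and $a/\ell=\ell$, this has modulus at most
\[
C\ell\,p_{2\ell}(m_i-y_i)=C\ell\,E_*\big[p_\ell(\xi_{s_i}-y_i)\mid\xi_{s_i-\ell},\xi_{s_i+\ell}\big].
\]
Thus, by Lemma \ref{lem:dom}, the contribution of $G$ to the integral over $\xi$ has modulus at most
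\[
C^q(Ck^2\ell^{2/5})^k\,\ell^{(q/2-2k)_+/2}\,E_*\prod_i(p_a+p_b+p_\ell)(\xi_{s_i}-y_i).
\]
There are at most $(Cq^2)^k$ such sets $G$, and $k\le Cq^2$. The coefficients in front of $E_*$ therefore sum to at most $C^q\sum_k\delta^{k+(q/2-2k)_+}\le C^q\delta^{q/4}$. Integrate over $\eta$ by Lemma \ref{lem:dom}, and apply \eqref{eq:A1} and \eqref{eq:A2}. The contribution to \eqref{eq:moment} is at most $(Cq^2\delta^{1/4})^q$.
\end{proof}

From now on $\gamma:=1/80$.

\begin{cor}\label{cor:tail}
Partition a subinterval of $[0,1]$ into at most $20$ cells, and let $\bar w$ be the product of their weights. For distinct cells $L,L'$ and $0\le b<a\le1$,
\[
E\big[\bar w;\,|J^a_{L,L'}-J^b_{L,L'}|>a^\gamma\big]\le C\exp(-a^{-c}),\qquad E[\bar w;\,J_{L,L'}>1]\le C\exp(-|L|^{-c}).
\]
\end{cor}

\begin{proof}
Condition on the increments outside $L\cup L'$, and reverse time on the earlier of the two cells. We are then in the setting of Proposition \ref{prop:reg}, with a constant $z$ given by the increment between the cells. By Fatou's lemma the bounds extend to $J^0$. Apply Markov's inequality and optimize in $q$.
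\end{proof}

\section{Poincar\'e inequalities on short time intervals}\label{sec:3}

Let $\mathcal C$ be the class of bounded functions on path space with a bounded continuous Fr\'echet derivative. The intersection local times are not in $\mathcal C$, so we localize them by smooth cutoffs. Fix a smooth $\vartheta:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

\begin{lemma}\label{lem:cut}
Partition an interval $B\subset[0,1]$ into at most three cells. Let $\bar w$ be the product of their weights, and let $I^a$ be the sum of $J^a_{L,L'}$ over the pairs of cells. For $a\in(0,1]$ there are $[0,1]$-valued functions $\chi_k\in\mathcal C$ of the increments on $B$, decreasing to a limit $\chi$, such that
\[
|I^0-I^a|\le Ca^\gamma\ \text{ a.s. on }\{\chi>0\},\qquad E\big[\bar w\,(1_{\{\chi<1\}}+|\nabla\chi_k|_H^2)\big]\le C\exp(-a^{-c}).
\]
\end{lemma}

\begin{proof}
Let $a_j:=2^{-j}a$ and $\chi_k:=\prod_{0\le j<k}\vartheta\big((I^{a_{j+1}}-I^{a_j})/3a_j^\gamma\big)$. The first assertion follows by summing in $j$. The gradient of the $j$-th factor is bounded by $Ca_j^{-3}$. By Corollary \ref{cor:tail}, this factor equals $1$ and has zero gradient outside an event of $\bar wP$-measure at most $C\exp(-a_j^{-c})$. Sum these measures, and the $L^2(\bar wP)$-norms of the gradients, over $j$.
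\end{proof}

Let $\mu_B:=Z_{|B|}^{-1}w_BP$, regarded as a law for the increments on the interval $B$.

\begin{lemma}\label{lem:block}
There is $\sigma_0>0$ such that, for $|B|\le\sigma_0$ and $f\in\mathcal C$ with $|f|\le1$,
\[
\Var_{\mu_B}(f)\le2\mu_B(|\nabla f|_H^2)+C\exp(-|B|^{-c}).
\]
\end{lemma}

\begin{proof}
We construct recursively numbers $K(\sigma)\ge1$ and $S(\sigma)$ such that $\Var_{\mu_B}(f)\le K(\sigma)\mu_B(|\nabla f|_H^2)+S(\sigma)$ whenever $|B|=\sigma$ and $|f|\le1$. If $\sigma\le\e$, then $w_B$ is constant, and the Gaussian Poincar\'e inequality gives $K=1$ and $S=0$.

Otherwise split $B$ into halves $B_1,B_2$, and let $\mu:=\mu_{B_1}\otimes\mu_{B_2}$. Then $\mu_B=\zeta e^{-\lambda J_{B_1,B_2}}\mu$, where $\zeta=Z_{\sigma/2}^2/Z_\sigma\in[1,1+C\sqrt\sigma]$. Apply Lemma \ref{lem:cut} with $a=\sigma$. Since $I^a\le\sigma^2a^{-3/2}=\sqrt\sigma$, we have $J_{B_1,B_2}\le C\sigma^\gamma$ on $\{\chi>0\}$. By $\mu_B\le\zeta\mu$ and the subadditivity of the variance on product spaces,
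\begin{align*}
\Var_{\mu_B}(f)&\le\zeta\big(\Var_\mu(f\chi_k)+4\mu(\chi<1)\big)\\
&\le\zeta\big(K(\sigma/2)\,\mu(|\nabla(f\chi_k)|_H^2)+2S(\sigma/2)+4\mu(\chi<1)\big).
\end{align*}
Use $|\nabla(f\chi_k)|_H^2\le(1+\sigma)\chi_k^2|\nabla f|_H^2+(1+\sigma^{-1})|\nabla\chi_k|_H^2$, and let $k\to\infty$. Since $\mu(\chi^2|\nabla f|_H^2)\le e^{C\sigma^\gamma}\mu_B(|\nabla f|_H^2)$, we may take
\[
K(\sigma)=e^{C\sigma^\gamma}K(\sigma/2),\qquad S(\sigma)=4S(\sigma/2)+CK(\sigma)\sigma^{-1}\exp(-\sigma^{-c}).
\]
Iterating these relations proves the lemma.
\end{proof}

\begin{proposition}\label{prop:window}
Let $W\subset[0,1]$ be an interval of length $\sigma\le\sigma_0$, and let $f\in\mathcal C$ with $|f|\le1$. There is a Borel function $f_W$ of the increments outside $W$ such that
\[
E[w(f-f_W)^2]\le CE[w|\nabla f|_H^2]+C\exp(-\sigma^{-c}).
\]
\end{proposition}

\begin{proof}
Let $L_1,W,L_2$ be the resulting cells of $[0,1]$, and let $z$ be the increment over $W$. Apply Lemma \ref{lem:cut} with $a=\sigma^{1/8}$, and multiply all the cutoffs by $\vartheta(|z|^2/\sqrt\sigma)$. By \eqref{eq:osc}, the conclusions of that lemma remain true.

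Define $\tilde I\ge0$ like $J^a_{L_1,L_2}$, but with $\omega_t-\omega_s-z$ in place of $\omega_t-\omega_s$. It depends only on the increments outside $W$. Moreover $|I^a-\tilde I|\le\sigma a^{-3/2}+Ca^{-2}|z|$, so that $|I^0-\tilde I|\le C$ on $\{\chi>0\}$. On this set, $w$ is therefore comparable with $\tilde w:=\bar we^{-\lambda\tilde I}\le\bar w$.

Let $f_k$ be obtained by integrating $f\chi_k$ against $\mu_W$, with the increments outside $W$ fixed. Applying Lemma \ref{lem:block} conditionally on these increments, we get
\begin{align*}
E[w(f-f_k)^2]&\le CE[\tilde w(f\chi_k-f_k)^2]+4E[\bar w;\chi<1]\\
&\le CE[\tilde w\chi_k^2|\nabla f|_H^2]+C\exp(-\sigma^{-c}).
\end{align*}
As $k\to\infty$, the last expectation tends to $E[\tilde w\chi^2|\nabla f|_H^2]\le CE[w|\nabla f|_H^2]$. Take $f_W:=f_k$ with $k$ large.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:4}

Let $n$ be a large power of $2^8$, and put
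\[
\sigma:=1/n,\qquad\rho:=\sigma^{1/4},\qquad a:=\sigma^{1/8}.
\]
Note that $\rho a^{-2}=1$. The theorem is a consequence of the following estimate.

\begin{proposition}\label{prop:main}
For all $\e\le a$ and all $f\in\mathcal C$ with $|f|\le1$,
\[
\Var_{\nu_{\e,\lambda}}(f)\le n^C\Big(\int|\nabla f|_H^2\,\dd\nu_{\e,\lambda}+\exp(-n^c)\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For $f\in\mathcal FC_b^\infty$ let $\e\searrow0$ in Proposition \ref{prop:main}, and take the largest admissible $n$ with $n^C\le r$. This gives \eqref{eq:WPI} for large $r$. For bounded $r$ it is trivial.

If $f\in D(\cE)$ and $|f|\le1$, take $f_k\in\mathcal FC_b^\infty$ converging to $f$ in $D(\cE)$. Let $\phi\in C_b^\infty(\R)$ be the identity on $[-1,1]$, with $|\phi|\le2$ and $|\phi'|\le1$. Apply the inequality to $\phi(f_k)$, use $\cE(\phi(f_k))\le\cE(f_k)$, and let $k\to\infty$.
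\end{proof}

The \emph{$k$-th block} $\omega^k$ of a path is the family of its increments on $[(k-1)\sigma,k\sigma]$. We call a path \emph{regular} if every block has oscillation at most $\rho$. By \eqref{eq:osc},
\begin{equation}\label{eq:regular}
E[w;\ \omega\text{ is not regular}]\le Cn\exp(-c\sqrt n).
\end{equation}
Fix a unit vector $\mathbf e\in\R^3$.

\subsection{The two arms}

\begin{lemma}\label{lem:arms}
There is a Borel set $\mathcal A\subset X\times X$ with $E^{\otimes2}[w(\alpha)w(\beta);\mathcal A]\ge n^{-C}$ such that every $(\alpha,\beta)\in\mathcal A$ has the following properties.
\begin{enumerate}
\item[(a)] Both paths are regular.
\item[(b)] For $t\in[\sigma,1]$, the angle between $\alpha_t$ and $\mathbf e$ is at most $\arcsin\frac1{10}$, and $\frac12\sqrt t\le|\alpha_t|\le C$, and $\sup_{s\le t}|\alpha_s|\le2|\alpha_t|$. The same holds for $\beta$.
\item[(c)] $\int_0^1\!\int_0^1p_a(\alpha_s-R\beta_t)\,\dd s\dd t\le C$ for every $R\in SO(3)$.
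\end{enumerate}
\end{lemma}

\begin{proof}
\step1 For an interval $L=[t_0,t_0+|L|]$ consider the event
\[
\mathcal T_L:=\Big\{\big|\omega_t-\omega_{t_0}-(t-t_0)|L|^{-1/2}\mathbf e\big|\le\tfrac1{20}|L|^{1/2}\text{ for all }t\in L\Big\}.
\]
We claim that $E[w_L;\mathcal T_L]\ge c$ whenever $|L|\le T_0$, for a suitable negative power $T_0$ of $2$. Divide $L$ into $m\ge80$ equal cells. Let $\mathcal T'$ be the event that the inequality holds at the partition points, with $\frac1{40}$ in place of $\frac1{20}$. By scaling and the support theorem, $P(\mathcal T')\ge c_0>0$, uniformly in $m$ and $L$. On $\mathcal T'\setminus\mathcal T_L$ the oscillation on some cell exceeds $\frac1{80}|L|^{1/2}$. Lemma \ref{lem:remove} and \eqref{eq:osc} give
\[
E[w_L;\mathcal T_L]\ge c_0-C_m|L|^{1/2}-Cme^{-cm}.
\]
Choose first $m$ and then $T_0$.

\step2 Let $\Pi$ be the partition of $[0,1]$ into $[0,\sigma],[\sigma,2\sigma],[2\sigma,4\sigma],\dots,[T_0/2,T_0]$ and further cells of length $T_0$. It has $O(\log n)$ cells. Let $\mathbb Q$ be the probability measure proportional to
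\[
\prod_{L\in\Pi}(w_L1_{\mathcal T_L})(\alpha)\,(w_L1_{\mathcal T_L})(\beta)\ P\otimes P .
\]
The total mass of this measure is at least $n^{-C}$. Under $\mathbb Q$ the increments on the different cells of the two paths are independent, and their laws are bounded by $Cw_LP$.

Let $\varphi$ be the piecewise linear function with $\varphi(0)=0$ and increment $|L|^{1/2}$ over each $L\in\Pi$. Then $\varphi(1)\le C$, and $\varphi(t)\ge\sqrt t$ at the partition points. On each cell except the first, $t$ and $\varphi(t)$ grow by a factor of at most $2$. Hence, $\mathbb Q$-a.s., $|\alpha_t-\varphi(t)\mathbf e|\le\varphi(t)/10$ for $t\ge\sigma$, while $|\alpha_t|\le\frac{21}{20}\varphi(\sigma)$ for $t\le\sigma$. This gives (b).

\step3 We show that the random variable
\[
Y:=\sum_{\{L,L'\}\subset\Pi}\big(J_{L,L'}(\alpha)+J_{L,L'}(\beta)\big)+\sup_R\iint p_a(\alpha_s-R\beta_t)\,\dd s\dd t
\]
has $\mathbb Q$-mean at most $C$, where the sum runs over pairs of distinct cells. Put $m:=|L||L'|$. By Proposition \ref{prop:reg}, applied as in Corollary \ref{cor:tail}, each term of the sum has mean at most $Cm^{1/10}$.

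For any $L,L'\in\Pi$, the part of the last integral over $L\times L'$ is at most $\sup_{R,|z|\le C}I^a(R,z)$. Here $I^b(R,z):=\iint p_b(\xi_s-R\eta_t+z)\dd s\dd t$, and $\xi,\eta$ are the increment paths of $\alpha$ on $L$ and of $\beta$ on $L'$. We have $I^1\le m$. For $b=2^{-j}$, $j\ge1$, the difference $I^b-I^{2b}$ is Lipschitz in $(R,z)$ with constant $Cmb^{-2}$. For fixed $(R,z)$, the two bounds of Proposition \ref{prop:reg} show that its $L^q(\mathbb Q)$-norm is at most $C_qb^{1/80}m^{1/20}$. Using a net of mesh $b^3$ with $Cb^{-18}$ points, we obtain
\[
\int\sup_{R,|z|\le C}|I^b-I^{2b}|\,\dd\mathbb Q\le C_qb^{1/80-18/q}m^{1/20}+Cmb .
\]
For a large fixed $q$, the sum over $j$ is at most $Cm^{1/20}$. Since $\sum_{L\in\Pi}|L|^{1/20}\le C$, the claim follows.

Choose a constant $M$ with $\mathbb Q(Y\le M)\ge1/2$. Let $\mathcal A$ be the set on which $Y\le M$, and both paths are regular and belong to every $\mathcal T_L$, $L\in\Pi$. On $\{Y\le M\}$ we have $w(\alpha)w(\beta)\ge e^{-\lambda M}\prod_Lw_L(\alpha)w_L(\beta)$. The lower bound for the measure of $\mathcal A$ now follows from \eqref{eq:regular}.
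\end{proof}

The next lemma is a discrete form of the mountain climbing theorem \cite{Whi66}. Its proof is the boundary-following argument for the game of Hex \cite{Gal79}.

\begin{lemma}\label{lem:mountain}
Let $(\alpha,\beta)\in\mathcal A$. There is a self-avoiding nearest neighbour path in $\{(i,j)\in\mathbb Z_+^2:i+j\le n\}$, from $(0,0)$ to the line $i+j=n$, along which $\big||\alpha_{i\sigma}|-|\beta_{j\sigma}|\big|\le3\rho$.
\end{lemma}

\begin{proof}
Put $F(i,j):=|\alpha_{i\sigma}|-|\beta_{j\sigma}|$. Colour a vertex black if $F>0$ and white otherwise. Triangulate the region by the grid lines and the lines $i+j=\text{const}$. The only bicoloured edge on the coordinate axes joins $(0,0)$ to $(1,0)$. Each small triangle has either no or two bicoloured edges. Following such edges from triangle to triangle therefore leads to the line $i+j=n$.

Their white endpoints form a path from $(0,0)$ on which $|F|\le2\rho$, by regularity. Replace each diagonal step by two lattice steps inside the region, and erase loops.
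\end{proof}

We fix such a path as a measurable function of $(\alpha,\beta)$. Let $\mathcal R$ be a $\rho$-net of $SO(3)$ with at most $C\rho^{-3}$ elements. For $(i,j)$ on the path, choose measurably $R_{ij}\in\mathcal R$ within distance $\rho$ of the smallest rotation which takes the direction of $\beta_{j\sigma}$ to that of $\alpha_{i\sigma}$. The direction of the zero vector is taken to be $\mathbf e$. For consecutive vertices $(i,j)$ and $(i',j')$,
\begin{equation}\label{eq:rot}
|\alpha_{i\sigma}-R_{ij}\beta_{j\sigma}|\le C\rho,\qquad\|R_{ij}-R_{i'j'}\|\sup_{t\le j'\sigma}|\beta_t|\le C\rho .
\end{equation}
The first bound is clear. By (b), so is the second if $r:=|\beta_{j'\sigma}|\le10\rho$. Otherwise the directions involved change by at most $C\rho/r$, and the smallest rotation is a Lipschitz function of two directions near $\mathbf e$. By (b) we also have
\begin{equation}\label{eq:half}
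\mathbf e\cdot\alpha_t\ge c\sqrt t,\qquad\mathbf e\cdot R_{ij}\beta_t\ge c\sqrt t,\qquad t\in[\sigma,1].
\end{equation}

\subsection{Proof of Proposition \ref{prop:main}}

We consider three \emph{sources} $\omega,\alpha,\beta$, distributed according to the finite measure $\mathbb W:=w(\omega)w(\alpha)w(\beta)P^{\otimes3}$.

\step1 \emph{The canonical path.} A \emph{letter} is one of the symbols $\omega^k$, $\alpha^k$ or $R\check\beta^k$, where $R\in\mathcal R$ and $\check\beta^k$ is the block $\beta^k$ traversed backwards. A word of $n$ letters defines a path in $X$ by concatenation, and we use the same symbol for the word and the path. Two words are \emph{adjacent} if they agree outside two consecutive positions. For $0\le k_0\le n$, $i+j\le n$ and $R\in\mathcal R$, put
\[
\Gamma(i,j,R):=\omega^{k_-+1}\cdots\omega^{k_0}\ \ \alpha^1\cdots\alpha^i\ \ R\check\beta^j\cdots R\check\beta^1\ \ \omega^{k_0+1}\cdots\omega^{k_+},
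\]
where $k_-:=\min(i+j,k_0)$ and $k_+:=n-(i+j-k_-)$. Then $\Gamma(0,0,R)=\omega$, and $\Gamma(i,j,R)$ does not depend on $\omega$ or $k_0$ when $i+j=n$.

Let $(i',j')$ be $(i+1,j)$ or $(i,j+1)$. We pass from $\Gamma(i,j,R)$ to $\Gamma(i',j',R')$ in at most $2n$ steps between adjacent words, as follows.
\begin{enumerate}
\item[1.] Replace the first letter if $i+j<k_0$, and the last letter otherwise, by the new letter $\alpha^{i+1}$ or $R\check\beta^{j+1}$.
\item[2.] By transpositions of neighbours, move this \emph{travelling letter} to the junction of the two arms.
\item[3.] Change $R$ into $R'$, one letter at a time, from left to right.
\end{enumerate}
Let $\mathcal W$ be the family of all the words met in this way, for all values of the parameters. It is deterministic and has at most $n^C$ elements.

We cut each word of $\mathcal W$ at the junctions of its four parts, on both sides of the travelling letter, at the place where the rotation changes, and at the source time $\rho$ in each arm. The resulting cells, at most nine, are called \emph{runs}; we regard them as part of the word. Each run $L$ is a copy of an interval $L^*$ of one source, possibly rotated and reversed. A run is \emph{short} if $|L|\le\rho$.

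Now let $(\alpha,\beta)\in\mathcal A$ and let $\omega$ be regular. Choose $k_0$ to maximize $\mathbf e\cdot\omega_{k\sigma}$. Follow the path of Lemma \ref{lem:mountain}, and join the words $\Gamma(i,j,R_{ij})$ by the above procedure, run backwards when $i+j$ decreases. This gives a sequence of at most $Cn^3$ successively adjacent words, which we call the \emph{canonical path}. It leads from $\omega$ to a path $\Gamma_{\rm end}$ that depends only on $(\alpha,\beta)$.

\step2 \emph{The law of a fixed word.} Fix $\Gamma\in\mathcal W$. No source block occurs in it twice. Under $P^{\otimes3}$, the path $\Gamma$ is therefore a Brownian motion, independent of the unused blocks. These fill at most four intervals of the sources; let $w_{\rm un}$ be the product of the weights of these intervals. Put
\[
\Delta_\Gamma:=\sum_{\{L,L'\}}J_{L,L'}(\Gamma)-\sum_{\{L,L'\}\text{ from one source}}J_{L^*,L'^*}(\text{source}),
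\]
where the sums run over pairs of distinct runs. By \eqref{eq:split} and the invariance of the weights,
\begin{equation}\label{eq:compare}
w(\omega)w(\alpha)w(\beta)\le w_{\rm un}\,w(\Gamma)\,e^{\lambda\Delta_\Gamma}\le w_{\rm un}\prod_Lw_L(\Gamma).
\end{equation}
In particular, for every Borel function $\phi\ge0$ and every $M$,
\begin{equation}\label{eq:law}
\int\phi(\Gamma)1_{\{\Delta_\Gamma\le M\}}\,\dd\mathbb W\le Ce^{\lambda M}E[w\phi].
\end{equation}

Let $\mathcal G$ be the event that $\omega$ is regular and that, for every $\Gamma\in\mathcal W$ and all distinct runs $L,L'$ of $\Gamma$:
\begin{itemize}
\item $|J_{L,L'}(\Gamma)-J^a_{L,L'}(\Gamma)|\le1$;
\item $|J_{L^*,L'^*}-J^a_{L^*,L'^*}|\le1$ in the source, if the two runs have the same source;
\item $J_{L,L'}(\Gamma)\le1$, if one of the two runs is short.
\end{itemize}
By \eqref{eq:regular}, \eqref{eq:split}, \eqref{eq:compare}, Corollary \ref{cor:tail} and a union bound,
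\begin{equation}\label{eq:good}
\mathbb W(\mathcal G^c)\le n^C\exp(-n^c).
\end{equation}

\step3 \emph{The energy along the canonical path.} We claim that there is a constant $M$ such that, on $\mathcal G\cap\{(\alpha,\beta)\in\mathcal A\}$, every word of the canonical path satisfies $\Delta_\Gamma\le M$.

Consider a word between $\Gamma(i,j,R)$ and $\Gamma(i',j',R')$, with the notation of Step 1. Define the \emph{ideal position} of the source time $t$ to be $\omega_t-\omega_{k_0\sigma}$, $\alpha_t$ or $R\beta_t$, according to the source. After one translation of the whole path $\Gamma$, every point outside the travelling letter lies within $C\rho$ of its ideal position. Indeed, there are only three errors. The travelling letter has an increment of length at most $\rho$. The arms fail to close up by at most $C\rho$, by the first bound in \eqref{eq:rot} and regularity. The change of rotation moves points by at most $C\rho$, by the second bound in \eqref{eq:rot}.

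Since $|\nabla p_a|\le Ca^{-2}$ and $\rho a^{-2}=1$, passing to the ideal positions changes $J^a_{L,L'}(\Gamma)$ by at most $C$. There are four kinds of pairs of runs.
\begin{itemize}
\item One of the runs is short, as the travelling letter is. Then $J_{L,L'}(\Gamma)\le1$. In the remaining cases neither run is short.
\item Both runs have the same source. The ideal positions have the same mutual distances as in the source. The restriction $t-s\ge\e$ affects the integrals by at most $\e^2a^{-3/2}\le1$. Hence $J_{L,L'}(\Gamma)\le J_{L^*,L'^*}(\text{source})+C$.
\item One run comes from $\alpha$ and the other from $\beta$. Then $J_{L,L'}(\Gamma)\le C$ by Lemma \ref{lem:arms}(c).
\item One run comes from $\omega$ and the other from an arm. By the choice of $k_0$, the first lies in $\{\mathbf e\cdot x\le C\rho\}$. The second consists of source times $t\ge\rho$, so by \eqref{eq:half} it lies in $\{\mathbf e\cdot x\ge c\sqrt\rho-C\rho\}$. These half-spaces are disjoint for large $n$, and so $J_{L,L'}(\Gamma)=0$.
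\end{itemize}
This proves the claim. No bound on the self-intersections of $\omega$ has been used.

\step4 \emph{Conclusion.} Adjacent words $\Gamma,\Gamma'$ have the same increments outside an interval $W$ of length $2\sigma$. Thus $f_W(\Gamma)=f_W(\Gamma')$, where $f_W$ is given by Proposition \ref{prop:window}. By \eqref{eq:law},
\[
\int(f(\Gamma)-f(\Gamma'))^2\,1_{\{\Delta_\Gamma\le M,\ \Delta_{\Gamma'}\le M\}}\,\dd\mathbb W\le CE[w(f-f_W)^2]\le CE[w|\nabla f|_H^2]+C\exp(-n^c).
\]
By Step 3, on $\mathcal G\cap\{(\alpha,\beta)\in\mathcal A\}$ the quantity $(f(\omega)-f(\Gamma_{\rm end}))^2$ is at most $Cn^6$ times the sum of these integrands over all adjacent pairs in $\mathcal W$. On $\mathcal G^c$ we use $|f|\le1$ and \eqref{eq:good}. Therefore
\[
\int(f(\omega)-f(\Gamma_{\rm end}))^2\,1_{\mathcal A}(\alpha,\beta)\,\dd\mathbb W\le n^C\big(E[w|\nabla f|_H^2]+\exp(-n^c)\big).
\]
For fixed $(\alpha,\beta)$, the number $f(\Gamma_{\rm end})$ does not depend on $\omega$. By Lemma \ref{lem:arms}, the left-hand side is thus at least $n^{-C}Z_1\Var_{\nu_{\e,\lambda}}(f)$. This proves Proposition \ref{prop:main}. \qed

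\section{Proof of Theorem \ref{thm:3}}\label{sec:5}

Throughout this section, for $0\le s<t\le1$ we write $u:=t-s$ and $y:=\omega_t-\omega_s$. We use the fact that relative entropy is jointly lower semicontinuous under weak convergence.

\subsection{Admissible shifts}

\begin{lemma}\label{lem:two}
Let $r>0$. Let $\psi$ be bounded, with $\|\psi\|_{L^1}\le1$ and $\|\psi*p_v\|_{L^1}\le r^2/v$ for all $v>0$. If $A\subset[0,1]$ is a union of at most two intervals and $0\le\ell\le u$, then
\[
\big|E[w_{A\setminus[t-\ell,t+\ell]}\,\psi(y)]\big|\le Cu^{-3/2}\big(r^2/u+\min(r,r^2/\sqrt\ell)\big).
\]
\end{lemma}

\begin{proof}
For $0<v\le u$, the conditional expectation of $\psi(y)$ under $P$, given the path outside $(t-v,t+v)$, is
\[
F_v:=(\psi*p_{v/2})\big(\tfrac12(\omega_{t-v}+\omega_{t+v})-\omega_s\big).
\]
Under $P_*$ the argument has variance at least $u$ in each coordinate. Hence $E_*|F_v|\le u^{-3/2}\min(1,r^2/v)$.

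Put $v_j:=\max(2^{-j}u,\ell)$ and $w_j:=w_{A\setminus[t-v_j,t+v_j]}$. The expectation in the lemma equals
\[
E[w_0F_u]+\sum_{j:\,v_j>\ell}E[(w_{j+1}-w_j)F_{v_{j+1}}].
\]
When $\ell=0$, the remainder of this telescoping sum tends to zero by Lemma \ref{lem:remove}. By Lemmas \ref{lem:dom} and \ref{lem:remove}, the first term has modulus at most $Cu^{-5/2}r^2$, and the $j$-th at most $Cu^{-3/2}\sqrt{v_j}\min(1,r^2/v_j)$. Now sum the geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}(i)]
Let $h\in H$. The Cameron--Martin formula and the symmetry $\omega\mapsto-\omega$ give
\[
\Ent(\nu_{\e,\lambda}^h\mid\nu_{\e,\lambda})=\tfrac12|h|_H^2+\lambda Z_1^{-1}\lim_{a\searrow0}\iint_{t-s\ge\e}E\big[w\,(p_a(y+h_t-h_s)-p_a(y))\big]\dd s\dd t .
\]
The limit may be taken outside the expectation because $w$ is bounded for fixed $\e$ and $J^a\to J$ in $L^2(P)$.

Put $x:=h_t-h_s$. By symmetry, we may replace the difference of kernels by $\psi(y)$, where $\psi:=\frac12(p_a(\cdot+x)+p_a(\cdot-x))-p_a$. Up to a constant factor, $\psi$ satisfies the hypothesis of Lemma \ref{lem:two} with $r=|x|$. Taking $\ell=0$, we bound the integrand by $Cu^{-3/2}(|x|+|x|^2/u)$. Since $\int_0^{1-u}|h_{s+u}-h_s|^2\dd s\le u^2|h|_H^2$, the entropy is at most $C(|h|_H+|h|_H^2)$. Let $\e\searrow0$. We obtain the entropy bound, and hence $\nu^{\pm h}\ll\nu$, which gives the equivalence.

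For the singularity, let $\phi$ be an $\R^3$-valued dyadic step function, and put $l_B:=\int_B\phi\cdot\dd\omega$. If $B$ is a dyadic interval with halves $B_1,B_2$, then \eqref{eq:split} and symmetry give
\[
E[w_Bl_B^2]\le Z_{|B|/2}\big(E[w_{B_1}l_{B_1}^2]+E[w_{B_2}l_{B_2}^2]\big).
\]
If $\phi$ is constant on $B$, then $E[w_Bl_B^2]\le C\int_B|\phi|^2$. Since $\prod_k(1+C2^{-k/2})<\infty$, we get $\int l_{[0,1]}^2\dd\nu\le C\|\phi\|_{L^2}^2$.

If $h\notin H$, the $H$-norms of its dyadic interpolations tend to infinity. There are thus such functionals $l^{(k)}$ on $[0,1]$ with $l^{(k)}(h)=1$ and $\|\phi^{(k)}\|_{L^2}\le2^{-k}$. Then $l^{(k)}\to0$ $\nu$-a.s., whereas $l^{(k)}\to1$ $\nu^h$-a.s.
\end{proof}

\subsection{Ergodicity under shifts}

Let $\pi_n$ denote linear interpolation at the multiples of $\sigma_n:=2^{-n}$. Let $\hat\nu_n$ be the law of $\omega-\pi_n\omega+\pi_n\omega'$, where $\omega$ and $\omega'$ are independent with law $\nu$. Under $\hat\nu_n$, the parts $\pi_n\omega$ and $\omega-\pi_n\omega$ are independent, and each has the same law as under $\nu$.

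\begin{proposition}\label{prop:info}
$\sup_n\Ent(\hat\nu_n\mid\nu)<\infty$.
\end{proposition}

\begin{proof}
Define $\hat\nu_{\e,n}$ from $\nu_{\e,\lambda}$ in the same way. Its density with respect to $P$ is $Z_1^{-2}E[w\mid\pi_n\omega]\,E[w\mid\omega-\pi_n\omega]$. For fixed $\e$, the two factors are bounded and, by Jensen's inequality, have integrable logarithms. Each logarithm has the same mean under $\hat\nu_{\e,n}$ and $\nu_{\e,\lambda}$. Therefore
\begin{equation}\label{eq:jeff}
\Ent(\hat\nu_{\e,n}\mid\nu_{\e,\lambda})+\Ent(\nu_{\e,\lambda}\mid\hat\nu_{\e,n})=\lambda Z_1^{-2}\lim_{a\searrow0}\iint_{t-s\ge\e}E[ww'F]\,\dd s\dd t .
\end{equation}
Here primes refer to $\omega'$, expectations are over both paths, $m_j:=(\pi_j\omega)_t-(\pi_j\omega)_s$, and $F:=p_a(y-m_n+m_n')-p_a(y)$. It suffices to bound the integral uniformly in $n$, $\e$ and $a$.

Let $w_j$ be the weight of $[0,1]$ with the dyadic intervals of length $\sigma_j$ containing $s$ and $t$ removed. Let $d_j$ and $v_j=u-d_j$ be the $P$-variances of one coordinate of $m_j$ and of $y-m_j$. For $j\ge n$, integrating out the bridges over the removed intervals turns $F$ into
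\[
F_j:=p_{a+v_j}(m_j-m_n+m_n')-p_{a+v_j}(m_j).
\]
The function $F_n$ is antisymmetric in $(\omega,\omega')$, so $E[w_nw_n'F_n]=0$. Telescoping as in Lemma \ref{lem:two}, we find
\begin{equation}\label{eq:tele}
|E[ww'F]|=\Big|E[w_n(w'-w_n')F_n]+\sum_{j\ge n}E[(w_{j+1}-w_j)w'F_{j+1}]\Big|\le C\sum_{j\ge n}\sigma_j^{1/2}E_*|F_j| .
\end{equation}

Under $P_*\otimes P_*$, each vector $m_j-m_n+m_n\cos\tau+m_n'\sin\tau$ has the law of $m_j$ and is independent of its derivative in $\tau$. Hence $E_*|F_j|\le Cu^{-3/2}$. Integrating the derivative over $\tau\in[0,\pi/2]$, we also get
\[
E_*|F_j|\le Cd_n^{1/2}E_*|\nabla p_{a+v_j}(m_j)|\le Cu^{-2}(d_nd_j/v_j)^{1/2}.
\]
Now $d_j=\sigma_j^{-1}\sum_B|B\cap[s,t]|^2$, where $B$ runs over the dyadic intervals of length $\sigma_j$. Thus $d_j\le u\min(u,\sigma_j)/\sigma_j$ and $d_n\le u^2/\sigma_n$. The covariance of the bridges gives $v_j\ge\frac12\min(u,\operatorname{dist}(s,\sigma_j\mathbb Z))$. Consequently $\int v_j^{-1/2}\dd s\le C\min(u,\sigma_j)^{-1/2}$ for fixed $u$, and
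\[
\iint E_*|F_j|\,\dd s\dd t\le C\int_0^1\min\big(u^{-3/2},(u\sigma_n\sigma_j)^{-1/2}\big)\dd u\le C(\sigma_n\sigma_j)^{-1/4}.
\]
By \eqref{eq:tele}, the integral in \eqref{eq:jeff} is at most $C\sum_{j\ge n}(\sigma_j/\sigma_n)^{1/4}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}(ii)]
By (i) and Pinsker's inequality, $\|\nu^k-\nu\|_{TV}\to0$ as $|k|_H\to0$. Approximating $1_A$ in $L^1(\nu)$ by continuous $[0,1]$-valued functions, we see that $\nu(A\triangle(A-k))\to0$. Together with quasi-invariance, this extends the hypothesis to all $h\in H$.

Let $A_n$ be the set of $\omega$ such that $\omega+h\in A$ for Lebesgue-almost all $h\in\pi_nX$. It is determined by $\omega-\pi_n\omega$, and $\nu(A\triangle A_n)=0$ by Fubini's theorem. Choose sets $B_n$, determined by $\pi_n\omega$, with $\nu(A\triangle B_n)\to0$. The entropy inequality and Proposition \ref{prop:info} give
\[
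\hat\nu_n(A_n\triangle B_n)\le\frac{\Ent(\hat\nu_n\mid\nu)+\log2}{\log(1+1/\nu(A_n\triangle B_n))}\longrightarrow0 .
\]
By independence, the left-hand side tends to $2\nu(A)(1-\nu(A))$.
\end{proof}

\subsection{Nondifferentiability}

Put $\psi_r:=p_{r^2}-p_{2r^2}$ and, for $K\ge1$,
\[
\Xi_K(x):=\int_{-K}^K\!\int_{-K}^K(\psi_1*p_{|\tau|+|\tau'|})(x)\,\dd\tau\dd\tau' .
\]
Then $\Xi_K(0)\ge\Xi_1(0)>0$, and $\Xi_K(x)\to0$ as $|x|\to\infty$.

\begin{lemma}\label{lem:cusp}
Suppose that $u$ is sufficiently small, that $[s-u,t+u]\subset[0,1]$ and that $\e<u/2$. There is a number $b=b(s,t,\e)\in[c,C]$ such that, for all $K\ge1$ and $x\in\R^3$,
\[
\big|u^{3/2}r^{-1}E[w\,\psi_r(y+rx)]+\lambda b\,\Xi_K(x)\big|\le C(K^{-1/2}+\sqrt{Ku})+o(1)\quad\text{as }r\searrow0 .
\]
For fixed $K$, the term $o(1)$ is uniform in $\e,s,t,x$ as long as $|x|$ and $1/u$ stay bounded.
\end{lemma}

\begin{proof}
Let $\ell:=Kr^2<u/4$, $W:=[s-\ell,s+\ell]$, $W':=[t-\ell,t+\ell]$ and $A:=[0,1]\setminus(W\cup W')$. Put $U:=w_{A\cup W}/w_A$, $U':=w_{A\cup W'}/w_A$, $I:=J_{W,W'}$ and $\Psi:=\psi_r(y+rx)$. Then $E_*|\Psi|\le Cu^{-3/2}$. Since $we^{\lambda I}=w_AUU'$,
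\[
w=(w_{A\cup W}+w_{A\cup W'}-w_A)+w_A(U-1)(U'-1)-w(e^{\lambda I}-1-\lambda I)-\lambda wI .
\]
We integrate each of these four terms against $\Psi$.

By Lemma \ref{lem:two} and its time reversal, the first gives at most $Cu^{-3/2}(r^2/u+r/\sqrt K)$ in modulus. For the second, split $W$ at $s$ into $W^\pm$, and write
\[
U-1=(w_{W^-}-1)+w_{W^-}(w_{W^+}-1)+w_{W^-}w_{W^+}\big(e^{-\lambda J_{W^-,W^+}-\lambda J_{W,A}}-1\big).
\]
Do the same for $U'$. Lemma \ref{lem:dom} then gives the bound $C\ell^{4/5}u^{-3/2}=o(r)$. The third term has modulus at most $\lambda^2w_Aw_Ww_{W'}I^2$, and Lemma \ref{lem:dom} gives $C\ell u^{-3/2}=o(r)$.

In the last term we replace $w$ by $w_{A_0}$, where $A_0:=[0,1]\setminus[s-u,t+u]$. To estimate the error, apply Lemma \ref{lem:remove} to $p_a(\omega_{t'}-\omega_{s'})\Psi$, integrate over $(s',t')\in W\times W'$, and use the first bound in \eqref{eq:A3}. The error is at most $C\sqrt{u\ell}\,u^{-3/2}$.

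Given the path on $A_0$, the path on $[s-u,t+u]$ is a Brownian bridge with some increment $\zeta$. Write $s'=s+r^2\tau$ and $t'=t+r^2\tau'$. As $r\searrow0$, the conditional density of $\omega_{t'}-\omega_{s'}$ at $0$ tends to $p_{2u/3}(\zeta/3)$. Given also that $\omega_{t'}=\omega_{s'}$, the Gaussian vector $y/r$ has mean tending to $0$ and variance tending to $|\tau|+|\tau'|$. Hence $r^{-1}$ times the conditional expectation of $I\Psi$ tends to $p_{2u/3}(\zeta/3)\Xi_K(x)$. This convergence is bounded, is locally uniform in $\zeta$, and does not involve $\e$. By Lemma \ref{lem:dom} we may integrate it against $w_{A_0}$, uniformly in $\e$.

The estimate follows with $b:=u^{3/2}E[w_{A_0}p_{2u/3}(\zeta/3)]\le C$. For small $u$ we have $E[w_{A_0}]\ge Z_1-C\sqrt u\ge c$ and $E[w_{A_0}|\zeta|^2]\le Cu$. Jensen's inequality therefore gives $b\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}(iii)]
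Fix a large $K$. Since $h$ is not constant, there are admissible pairs $(s,t)$ with $h_t\ne h_s$ and $u$ arbitrarily small. Around such a pair choose a closed rectangle $D$, disjoint from the diagonal, on which $|h_t-h_s|$ is bounded below and the term $C(K^{-1/2}+\sqrt{Ku})$ of Lemma \ref{lem:cusp} is at most $\frac15\lambda b\,\Xi_1(0)$. Next choose $M$ so large that $|\Xi_K(M(h_t-h_s))|\le\frac15\Xi_1(0)$ on $D$.

Let $\Phi_r(\omega):=\iint_D\psi_r(\omega_t-\omega_s)\dd s\dd t$, a bounded continuous function. Apply Lemma \ref{lem:cusp} with $x=0$ and with $x=M(h_t-h_s)$, and let $\e\searrow0$. For some $c_h>0$ and all small $r$ we obtain
\[
\int\Phi_r\,\dd(\nu^{Mrh}-\nu)\ge c_hr .
\]
By \eqref{eq:split} and Proposition \ref{prop:reg}, the $L^{40}$-norms of $\Phi_r$ under $\nu$ and under $\nu^{Mrh}$ are at most $Cr^{1/20}$. H\"older's inequality yields
\[
c_hr\le Cr^{1/20}\|\nu^{Mrh}-\nu\|_{TV}^{39/40}.
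\]
Thus $\|\nu^{sh}-\nu\|_{TV}\ge c_h'|s|^{38/39}$ for small $|s|$, since the left-hand side is even in $s$.

Finally, if a measure $m$ as in the statement existed, we could apply the formula to the translates of $f$ and integrate. This would give $\|\nu^{sh}-\nu\|_{TV}\le|s|\,\|m\|_{TV}$, a contradiction.
\end{proof}

\appendix
\section{Some estimates of Gaussian integrals}

For an interval $L$ and $\mathbf s\in L^k$, let $\delta_0,\dots,\delta_k$ be the lengths of the gaps into which $s_1,\dots,s_k$ divide $L$. Put $\Lambda_L(\mathbf s):=|L|^{-1}\prod_{i=0}^k\delta_i$.

\begin{lemma}
Let $\xi,\eta$ be independent Brownian bridges in $\R^3$ over intervals $L,L'$, with variance parameter $2$ and arbitrary endpoints. For $a_i>0$, $z_i\in\R^3$ and $0<\kappa<1$,
\begin{align}
E\prod_{i=1}^kp_{a_i}(\xi_{s_i}-\eta_{t_i}+z_i)&\le\Lambda_L(\mathbf s)^{-3/5}\Lambda_{L'}(\mathbf t)^{-9/10},\label{eq:A1}\\
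\int_{L^k}\Lambda_L(\mathbf s)^{-\kappa}\dd\mathbf s&\le C_\kappa^k\,k!\,|L|^{k(1-\kappa)}.\label{eq:A2}
\end{align}
Moreover, $I:=\int_L\int_{L'}p_a(\xi_s-\eta_t)\dd t\dd s$ satisfies, uniformly in $a>0$,
\begin{equation}\label{eq:A3}
E[I]\le C|L|^{1/2},\qquad E[I^k]^{1/k}\le Ck^2|L|^{2/5}|L'|^{1/10}.
\end{equation}
By conditioning on the endpoints, \eqref{eq:A1} also holds under $P_*\otimes P_*$.
\end{lemma}

\begin{proof}
Let $\Sigma$ and $\Sigma'$ be the covariance matrices of one coordinate of $(\xi_{s_i})_i$ and of $(\eta_{t_i})_i$. Then $\det\Sigma=2^k\Lambda_L(\mathbf s)$, and similarly for $\Sigma'$. The left-hand side of \eqref{eq:A1} is at most $\det(\Sigma+\Sigma')^{-3/2}$. Since $\det(\Sigma+\Sigma')\ge\max(\det\Sigma,\det\Sigma')$ and $\frac35+\frac9{10}=\frac32$, we get \eqref{eq:A1}.

The integral in \eqref{eq:A2} is a Dirichlet integral, equal to $k!\,|L|^{k(1-\kappa)}\Gamma(1-\kappa)^{k+1}/\Gamma((k+1)(1-\kappa))$. This gives \eqref{eq:A2}, and the second bound in \eqref{eq:A3} follows.

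Finally, each coordinate of $\xi_s-\eta_t$ has variance at least $\operatorname{dist}(s,\partial L)+\operatorname{dist}(t,\partial L')$. Hence $E[I]\le4\int_0^{|L|}\int_0^\infty(x+x')^{-3/2}\dd x'\dd x=16|L|^{1/2}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{FP26} M. Abouzaid et al., First Proof, arXiv:2602.05192, Question 1 (M. Hairer).
\bibitem{AHRZ99} S. Albeverio, Y. Hu, M. R\"ockner, X. Y. Zhou, Stochastic quantization of the two-dimensional polymer measure, Appl. Math. Optim. 40 (1999), 341--354.
\bibitem{AHZ97} S. Albeverio, Y. Hu, X. Y. Zhou, A remark on non-smoothness of the self-intersection local time of planar Brownian motion, Statist. Probab. Lett. 32 (1997), 57--65.
\bibitem{AKLN} S. Albeverio, S. Kusuoka, S. Liang, M. Nakashima, Stochastic quantization of the three-dimensional polymer measure via the Dirichlet form method, arXiv:2311.05797.
\bibitem{AZ98} S. Albeverio, X. Y. Zhou, On the equality of two polymer measures in three dimensions, J. Math. Sci. Univ. Tokyo 5 (1998), 561--596.
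\bibitem{BD24} R. Bauerschmidt, B. Dagallier, Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures, Comm. Pure Appl. Math. 77 (2024).
\bibitem{BFS17} W. Bock, T. Fattler, L. Streit, Stochastic quantization for the fractional Edwards measure, arXiv:1601.06406.
\bibitem{Bol93} E. Bolthausen, On the construction of the three-dimensional polymer measure, Probab. Theory Related Fields 97 (1993), 81--101.
\bibitem{BLP79} J. Bricmont, J. L. Lebowitz, C.-E. Pfister, On the equivalence of boundary conditions, J. Stat. Phys. 21 (1979), 573--582.
\bibitem{Edw65} S. F. Edwards, The statistical mechanics of polymers with excluded volume, Proc. Phys. Soc. 85 (1965), 613--624.
\bibitem{FP81} J. Fr\"ohlich, C.-E. Pfister, On the absence of spontaneous symmetry breaking and of crystalline ordering in two-dimensional systems, Comm. Math. Phys. 81 (1981), 277--298.
\bibitem{Gal79} D. Gale, The game of Hex and the Brouwer fixed-point theorem, Amer. Math. Monthly 86 (1979), 818--827.
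\bibitem{dG71} P.-G. de Gennes, Reptation of a polymer chain in the presence of fixed obstacles, J. Chem. Phys. 55 (1971), 572--579.
\bibitem{HW62} J. M. Hammersley, D. J. A. Welsh, Further results on the rate of convergence to the connective constant of the hypercubical lattice, Quart. J. Math. Oxford 13 (1962), 108--110.
\bibitem{HS87} R. Holley, D. Stroock, Logarithmic Sobolev inequalities and stochastic Ising models, J. Stat. Phys. 46 (1987), 1159--1194.
\bibitem{JS89} M. Jerrum, A. Sinclair, Approximating the permanent, SIAM J. Comput. 18 (1989), 1149--1178.
\bibitem{RW01} M. R\"ockner, F.-Y. Wang, Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups, J. Funct. Anal. 185 (2001), 564--603.
\bibitem{Wes80} J. Westwater, On Edwards' model for long polymer chains, Comm. Math. Phys. 72 (1980), 131--174.
\bibitem{Wes82} J. Westwater, On Edwards' model for polymer chains. III. Borel summability, Comm. Math. Phys. 84 (1982), 459--470.
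\bibitem{Whi66} J. V. Whittaker, A mountain-climbing problem, Canad. J. Math. 18 (1966), 873--882.
\end{thebibliography}

\end{document}
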